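\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\Reals}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Singular Realizations of Assur Graphs\\ by Parallel Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Servatius, Shai and Whiteley proved that a pinned graph is an Assur graph exactly when
some plane realization has a unique self-stress, non-zero on every edge, and a unique
first-order motion, non-zero at every inner vertex. We give a short proof which uses only
Laman's theorem and linear algebra. The pins are collapsed to one point, and then pulled
apart while every bar keeps its direction. The argument treats planar and non-planar
graphs together, and allows the positions of the pins to be prescribed.
\end{abstract}

\section{Introduction}

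Assur graphs are the minimal pieces into which engineers decompose a plane linkage.
Servatius, Shai and Whiteley described them combinatorially in~\cite{SSW1}. In the
sequel~\cite{SSW2} they proved a geometric characterization: Assur graphs are the pinned
graphs with a singular position in which a single self-stress loads all the bars and a
single first-order motion moves all the inner joints.

The harder half of that theorem is the construction of the singular position. The proof
in~\cite[\S3.2--3.3]{SSW2}, the only one we know, starts from the rigidity circuit obtained
by identifying the pins. For a planar graph it passes to a reciprocal diagram, inserts a
tree dual to a triangulation of the ground, and takes the reciprocals of two self-stresses
of the enlarged diagram. Non-planar graphs are then handled by inserting vertices at the
crossings. An extension to prescribed pin positions, through pure conditions, is outlined
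in~\cite[\S3.4]{SSW2}.

In this paper we start from the same circuit, but use no duality. With all pins at one
point, the required stress and motion are already present: the stress is that of the
circuit, and the motion is the rotation about that point. This motion is trivial, so the
real task is to separate the pins. Now the motions of a pinned framework, and the supports
of its self-stresses, depend only on the directions of the bars. A count of unknowns shows
that the pins can be separated without changing any direction. This gives the theorem for
all Assur graphs and all pin positions at once (\S3.2). The converse is a direct rank
count, with no need for the decomposition into Assur components (\S3.1).

The link between parallel drawings and motions is classical, see~\cite{SW,Wh}, and it is
used in~\cite{SSW2} to obtain the motion after the position has been found. Our
contribution is to use a parallel drawing to find the position itself.

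\section{Preliminaries}

All frameworks are in the plane, which we identify with $\mathbb{C}$ when convenient. We
write $\vek{a}^{\perp}$ for the vector $\vek{a}$ turned through $90^{\circ}$, and apply this
to configurations point by point. The only result we quote without proof is
Theorem~\ref{LamanThm}.

\subsection{Pinned frameworks and their matrices}

A {\em pinned graph} $G=(I,P;E)$ has a non-empty set $I$ of {\em inner} vertices, a set $P$
of {\em pins}, and edges which each have at least one inner end. We assume throughout that
there are no isolated vertices and that $|P|\geq 2$, as is the case for every Assur graph.
(With one pin, the rotation about it is always a motion, and $K_4$ would be an exception to
Theorem~\ref{SufficientThm} below.)

A {\em framework} $G(\vek{p})$ places each vertex $i$ at a point $\vek{p}_i$, with the two
ends of each edge at different points. A {\em first-order motion}, or simply a {\em motion},
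is an assignment of velocities $\vek{v}_i$, zero on the pins, with
\[
 (\vek{p}_i-\vek{p}_j)\cdot(\vek{v}_i-\vek{v}_j)=0 \qquad\text{for all } ij\in E .
\]
The $|E|\times 2|I|$ matrix $R(\vek{p})$ of this system is the {\em pinned rigidity
matrix}, as in~\cite{ShSlW}. The row of $ij$ has $\vek{p}_i-\vek{p}_j$ in the two columns of
$i$ and $\vek{p}_j-\vek{p}_i$ in those of $j$, the columns of pins being omitted. A
{\em self-stress} is a row dependence $(\lambda_{ij})$, that is, a solution of
\begin{equation}\label{Equilibrium}
 \sum_{j:\,ij\in E}\lambda_{ij}(\vek{p}_i-\vek{p}_j)=\vek{0} \qquad\text{for all } i\in I .
\end{equation}
If the pins occupy at least two points, then every non-zero motion is {\em non-trivial}: it
does not come from a first-order translation or rotation of the plane.

We call $G(\vek{p})$ {\em fully singular} if
\begin{enumerate}
\item its space of self-stresses is spanned by one self-stress, which is non-zero on every
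edge; and
\item its space of motions is spanned by one motion, which is non-zero at every inner
vertex.
\end{enumerate}
Multiplying all positions and velocities by a non-zero complex number, which is a rotation
and a scaling, preserves both properties.

\subsection{Assur graphs and rigidity circuits}

For a non-empty set $F\subseteq E$, let $I(F)$ be the set of inner vertices that $F$ meets.
The graph $G$ is {\em pinned isostatic} if $|E|=2|I|$ and each such $F$ has at most
$2|I(F)|$, $2|I(F)|-1$ or $2|I(F)|-3$ edges, according as it meets several pins, one pin or
none. These are the Pinned Framework Conditions of~\cite{SSW1}. An {\em Assur graph} is a
pinned isostatic graph which is minimal, in that no non-empty proper subset $F$ has
$|F|=2|I(F)|$. Since $E$ itself meets several pins, the definition amounts to this:
$|E|=2|I|$, and every non-empty proper subset $F$ of $E$ satisfies
\begin{equation}\label{Counts}
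 |F|\leq
 \begin{cases}
  2|I(F)|-1 & \text{if $F$ meets a pin,}\\
  2|I(F)|-3 & \text{if $F$ meets no pin.}
 \end{cases}
\end{equation}

Let $G^{*}$ be the unpinned multigraph obtained by identifying all the pins to one vertex,
and let $V(F)$ be the set of vertices of $G^{*}$ that $F$ meets. Then $|V(F)|$ is
$|I(F)|+1$ in the first line of~(\ref{Counts}) and $|I(F)|$ in the second. So both lines
read $|F|\leq 2|V(F)|-3$, while $|E|=2|I|$ reads $|E|=2|V(E)|-2$. These counts say that
$G^{*}$ is a {\em rigidity circuit}, which is another of the equivalent definitions of an
Assur graph in~\cite{SSW1,SSW2}.

For an unpinned graph, a self-stress must satisfy~(\ref{Equilibrium}) at every vertex. A
configuration is {\em generic} if its coordinates are algebraically independent over
$\mathbb{Q}$.

\begin{theorem}[Laman~\cite{Laman}]\label{LamanThm}
Suppose an unpinned graph on $m$ vertices has $2m-3$ edges, and each non-empty set $F$ of
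its edges satisfies $|F|\leq 2|V(F)|-3$. Then at a generic configuration its only
self-stress is zero.
\end{theorem}

In particular this applies to a rigidity circuit with any one edge deleted.

\subsection{Parallel drawings}

A {\em parallel drawing} of a framework $G(\vek{c})$ is a placement $\vek{w}$ of all the
vertices, pins included, such that
\begin{equation}\label{Parallel}
 (\vek{w}_i-\vek{w}_j)\cdot(\vek{c}_i-\vek{c}_j)^{\perp}=0 \qquad\text{for all } ij\in E .
\end{equation}
Equivalently, $\vek{w}_i-\vek{w}_j=\mu_{ij}(\vek{c}_i-\vek{c}_j)$ for real numbers
$\mu_{ij}$, which may be zero. We need two standard observations.
\begin{enumerate}
\item[(a)] {\em If a parallel drawing $\vek{w}$ is zero on the pins, then $\vek{w}^{\perp}$
is a motion of $G(\vek{c})$.} This is~(\ref{Parallel}), rewritten using
$\vek{a}\cdot\vek{b}^{\perp}=-\vek{a}^{\perp}\cdot\vek{b}$.

\item[(b)] {\em If $G(\vek{c})$ is fully singular, then so is every parallel drawing
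$G(\vek{w})$ with no edge of length zero.} Indeed, $R(\vek{w})$ is obtained from
$R(\vek{c})$ by multiplying each row by its factor $\mu_{ij}\neq 0$. The motions are
therefore the same, and the self-stresses correspond under
$\lambda_{ij}\mapsto\lambda_{ij}/\mu_{ij}$.
\end{enumerate}

\section{Fully Singular Realizations}

We now prove the two halves of the characterization. They are Theorems~6 and~8
of~\cite{SSW2}, the second in the stronger form outlined in \S3.4 of that paper.

\subsection{From a stress and a motion to the counts}

\begin{theorem}\label{SufficientThm}
If a pinned graph $G$ has a fully singular realization $G(\vek{p})$, then $G$ is an Assur
graph.
\end{theorem}

\begin{proof}
The rank of $R(\vek{p})$ is both $|E|-1$ and $2|I|-1$, so $|E|=2|I|$.

Let $F$ be a non-empty proper subset of $E$. Its rows are independent, because no non-zero
self-stress vanishes on an edge. They are supported on the $2|I(F)|$ columns of $I(F)$, and
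they are orthogonal to the restriction of the motion to $I(F)$, which is non-zero. Hence
$|F|\leq 2|I(F)|-1$. If $F$ meets no pin, its rows are orthogonal to the two coordinate
translations and the rotation about the origin. These are independent on $I(F)$, which
contains two distinct points, so $|F|\leq 2|I(F)|-3$. Thus~(\ref{Counts}) holds.
\end{proof}

\subsection{From the counts to a stress and a motion}

\begin{theorem}\label{NecessaryThm}
Let $G$ be an Assur graph, and let $\vek{q}$ be any placement of its pins. Then $\vek{q}$
extends to a fully singular realization $G(\vek{p})$ in which no inner vertex coincides
with another vertex.
\end{theorem}

\begin{proof}
Put $n=|I|$, so that $|E|=2n$.

\smallskip\noindent{\em Collapse the pins.}
Take a generic configuration of $G^{*}$, and translate it so that the identified vertex is
at the origin. This gives a framework $G(\vek{c})$ with all pins at $\vek{0}$ and the inner
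vertices at distinct non-zero points.

A self-stress of $G(\vek{c})$ is also in equilibrium at the identified vertex, since the
forces summed over all vertices of $G^{*}$ cancel in pairs. So it is a self-stress of
$G^{*}$, and by Theorem~\ref{LamanThm} it is zero if it vanishes on a single edge. In
particular, the self-stresses form a space of dimension at most one. On the other hand, the
rotation $\vek{c}^{\perp}$ is a motion, and it is non-zero at every inner vertex. Since
$R(\vek{c})$ is square, the spaces of self-stresses and of motions have the same dimension,
which must be one. Thus $G(\vek{c})$ is fully singular, with motion $\vek{c}^{\perp}$.

\smallskip\noindent{\em Pull the pins apart.}
We look for a parallel drawing $\vek{w}$ of $G(\vek{c})$ with
\[
 \vek{w}_k=z\,\vek{q}_k \qquad\text{for all } k\in P,
\]
where $z$ is an unknown complex number. The inner positions and $z$ make up $2n+2$ real
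unknowns, and~(\ref{Parallel}) imposes $2n$ homogeneous linear equations on them. So the
solution space has dimension at least two. If $z=0$, then $\vek{w}^{\perp}$ is a motion of
$G(\vek{c})$ by~(a), and so $\vek{w}$ is a real multiple of $\vek{c}$. These solutions
account for only one dimension. Hence there is a solution $\vek{w}$ with $z\neq 0$.

For every real $t$, the placement $\vek{w}+t\vek{c}$ is again a parallel drawing with its
pins at $z\vek{q}$. An inner vertex $i$ coincides with another vertex $j$ for at most one
value of $t$, because $\vek{c}_i\neq\vek{c}_j$. Choose $t$ outside this finite set of
values. Then no edge has length zero, so $G(\vek{w}+t\vek{c})$ is fully singular by~(b).
The configuration $\vek{p}=z^{-1}(\vek{w}+t\vek{c})$ is the one required.
\end{proof}

Taking the points $\vek{q}_k$ distinct, we obtain the full characterization.

\begin{corollary}[Servatius, Shai and Whiteley~\cite{SSW2}]\label{MainCor}
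A pinned graph is an Assur graph if and only if it has a realization with a unique (up to
scalar) self-stress, non-zero on all edges, and a unique (up to scalar) non-trivial
first-order motion, non-zero on all inner vertices. The realization can be chosen with all
vertices at distinct points, and with the pins at any prescribed distinct points.
\end{corollary}

As an illustration, take a triangle joined to three pins by three bars, so that
$G^{*}=K_4$. In $G(\vek{c})$ these three bars meet at the origin. In a parallel drawing the
triangle is only scaled and translated, so the lines of the three bars remain concurrent.
This is the familiar singular position of the triad.

\subsection{Other stressed realizations}

Theorem~\ref{NecessaryThm} concerns well chosen positions. Conjecture~1 of~\cite{SSW2}
proposes that in {\em every} realization of an Assur graph with a unique self-stress,
non-zero on all edges, the motion is non-zero on at least one end of each bar. We note that
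this can fail for a bar to the ground.

Place inner vertices $1,2,3,4$ at $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ and pins $5,6,7$ at
$(-2,-1)$, $(2,0)$, $(2,2)$. Take the edges $12$, $23$, $34$, $14$, $24$, $15$, $26$, $37$.
Then $G^{*}$ is a wheel with hub $2$ and four spokes, which is a rigidity circuit, so $G$ is
an Assur graph. The triangles $124$ and $234$ form one rigid body, held by three bars on
distinct lines through the origin. Up to scalar, its only motion is the rotation about the
origin, which leaves both ends of the bar $15$ at rest. Since the matrix is square, the
self-stress is also unique. Substitution in~(\ref{Equilibrium}) shows that it is
$\lambda_{12}=2$, $\lambda_{24}=-1$, and $1$ on the other six edges.

\section{Concluding comments}

\noindent{\bf Velocity diagrams.}
If $\vek{v}$ is a motion of a pinned framework, then $\vek{v}^{\perp}$ is a parallel drawing
of it with all pins at the origin. Up to the quarter turn, this is the velocity diagram of
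classical kinematics. Our proof runs that construction backwards. It chooses a generic
velocity diagram first, and then solves one linear system for a linkage to fit it.

\medskip
\noindent{\bf Higher dimensions.}
Extensions to space are conjectured in~\cite{SSW2,ShSlW}. In the plane, fixing the
direction of a bar costs one linear equation, just as fixing its length to first order
does. In $3$-space it costs two, so the count in \S3.2 does not carry over, and we make no
claim about those conjectures.

\end{document}
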